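\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dd}{\mathsf{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Ginibre ensemble is almost nilpotent:\\ the distance to a real spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
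\maketitle

\begin{abstract}
A large Ginibre matrix is very unlikely to have a real spectrum. We show that it is nevertheless very close to a matrix that has one, and even to a nilpotent matrix. For an $n\times n$ complex Ginibre matrix with entries of variance one, whose Frobenius norm is about $n$, the Frobenius distance to the nilpotent matrices is $O(\log^{3/2}n)$. The distance to the matrices with real spectrum, or to the stable matrices, is at least $c\sqrt{\log n}$. The upper bound follows from a transport inequality for homogeneous polynomial equations and an exact identity between Jacobian and Krylov determinants. For the real Ginibre ensemble we prove the same lower bound, and we determine the mean distance to a real spectrum in trace norm, up to a factor $\log^2 n$.
\end{abstract}

\section{Introduction}

Large deviations theory measures how unlikely it is that a random matrix has an unusual spectrum. A second question, which arises in numerical analysis and in the stabilization of linear systems, is how much a typical matrix must be changed to acquire that spectrum.

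We study this question for the Ginibre ensembles. Throughout, $n\geq 2$ and $G$ is an $n\times n$ matrix with independent standard Gaussian entries, real or complex, with $\E|G_{pq}|^2=1$. Its eigenvalues fill the disk of radius $\sqrt n$. Its operator norm $\|G\|$, Frobenius norm $\|G\|_F$ and trace norm $\|G\|_1$ are of order $n^{1/2}$, $n$ and $n^{3/2}$. We write $\dist_F$ and $\dist_1$ for the distances given by the last two norms.

Events such as ``all eigenvalues are real'' have probability at most $e^{-cn^2}$. A half-space with this probability lies at distance of order $n$ from $G$. We find that spectral events behave quite differently. In the complex ensemble, a perturbation of polylogarithmic Frobenius norm, that is, of size $n^{-1+o(1)}$ per entry in quadratic mean, sends every eigenvalue exactly to the origin.

\paragraph{Literature review.}
A real Ginibre matrix has about $\sqrt{2n/\pi}$ real eigenvalues \cite{EKS}, and all its eigenvalues are real with probability $2^{-n(n-1)/4}$ \cite{Edelman97}. Garc\'ia del Molino, Pakdaman, Touboul and Wainrib \cite{GPTW} studied the event that a fraction $\alpha$ of the eigenvalues is real. They expressed its probability, at speed $n^2$, through a two-phase log-gas. That event is the starting point of the present paper. Smaller deviations are treated in \cite{BJLS}, and the probability that the whole spectrum lies in a half-plane in \cite{halfplane}.

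Finding the nearest matrix with real spectrum, or the nearest stable matrix, is a nonconvex problem with no known closed-form solution. See Noferini and Poloni \cite{NP} for its history and for numerical methods. On Hilbert space, the norm limits of nilpotent operators were characterized by Apostol, Foia\c{s} and Voiculescu \cite{AFV}. In random matrix theory, attention has gone to the opposite direction: a small random perturbation can spread out the spectrum of a nilpotent matrix \cite{Sniady,GWZ}.

The closest earlier result that we know is Klartag's waist inequality \cite{Klartag}. It says that if $f:\C^N\to\C^k$ is holomorphic and $f(0)=0$, then every tube around $f^{-1}(0)$ has at least the Gaussian measure of the tube of the same radius around a linear subspace of codimension $k$. It places a complex Ginibre matrix within $O(\sqrt n)$ of a nilpotent matrix. It is sharp for linear equations, and it does not use the degrees of the equations.

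\paragraph{Methods and summary of the main results.}
Let $\N_k$ be the set of complex $n\times n$ matrices having $0$ as an eigenvalue of algebraic multiplicity at least $k$. Thus $\N_n$ is the set of nilpotent matrices. By the Schur form, each matrix in $\N_k$ is a limit of matrices with $k$ distinct real eigenvalues. Our main result, Theorem~\ref{thm:main}, states that in the complex ensemble, for all $1\le k\le n$,
\begin{equation}\label{eq:main}
\E\,\dist_F(G,\N_k)^2\le C\log^2 n\sum_{j=n-k+1}^n\frac1j\ .
\end{equation}
Klartag's inequality gives the bound $k$, so the gain is a factor $n$ up to logarithms.

Let $\mathcal R$ be the set of complex matrices with real spectrum, and $\mathcal S$ the set of stable matrices, those with spectrum in $\{\re z\le0\}$. Both contain $\N_n$. Theorem~\ref{thm:lower} supplies a lower bound, and together the two theorems give, with probability tending to one,
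\[
c\,(\log n)^{1/2}\le \dist_F(G,\mathcal X)\le C(\log n)^{3/2}\qquad\text{for }\mathcal X=\N_n,\ \mathcal R,\ \mathcal S .
\]

The lower bound also holds in the real ensemble. Our proof of \eqref{eq:main} uses the complex structure, and we do not obtain it in the real case. There we prove (Theorem~\ref{thm:real}) that the mean trace norm distance to the real matrices with real spectrum lies between $c\sqrt n$ and $C\sqrt n\log^2n$. This is again a fraction $n^{-1+o(1)}$ of the norm of $G$.

To prove \eqref{eq:main}, we deform the Gaussian measure until it concentrates near the zeros of the last $k$ coefficients of the characteristic polynomial. We bound the distance travelled by integrating a speed, as in \cite{OV}. The intermediate measures are weighted Monge--Amp\`ere measures, and their speed is controlled by the associated energy. Both objects come from K\"ahler geometry \cite{BWN}. The outcome is that an equation of degree $d$ costs about $1/d$ in squared distance, provided that one number attached to the equations is not too negative. We call it the height, by analogy with heights of projective varieties \cite{BGS}.

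We estimate the height through an exact identity, which replaces the Jacobian of the equations by a Krylov determinant. The identity was suggested by the fact that the supersymmetric matrix model \cite{Dabholkar} and the matrix Chern--Simons model \cite{Polychronakos} both reduce to Calogero systems. We prove it directly.

\paragraph{Organization of the paper.}
The letters $c,C$ denote positive absolute constants, and $H_m=1+\frac12+\dots+\frac1m$. Section~\ref{sec:transport} contains the transport inequality and section~\ref{sec:identity} the determinant identity. They are combined in section~\ref{sec:main} to prove \eqref{eq:main}. Section~\ref{sec:lower} gives the lower bound, using a lemma proved in the appendix. Section~\ref{sec:real} treats the real ensemble in trace norm.

\section{A transport inequality for homogeneous equations}\label{sec:transport}

Let $f_1,\dots,f_k$ be homogeneous holomorphic polynomials on $\C^N$, of degrees $d_j\ge1$. For $a\in[0,\infty)^k$, let $g$ be the column vector with entries $g_j=\sqrt{a_j}f_j$, and let $D$ be its $k\times N$ Jacobian matrix. Define
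\begin{equation}\label{eq:mu}
A=I+D^*D,\qquad h=|x|^2+\sum_j d_j|g_j|^2,\qquad d\mu_a=\pi^{-N}\det A\;e^{-h}\,dx .
\end{equation}
We write $\E_a$ for integration against $\mu_a$. The measure $\mu_0$ is the standard complex Gaussian measure. For a function $F$, we write $\partial F$ for the row vector of the derivatives $\partial_qF=\partial F/\partial x_q$, and $\bar\partial F$ for the column vector of the $\bar\partial_pF=\partial F/\partial\bar x_p$.

\begin{lemma}\label{lem:flow}
Each $\mu_a$ is a probability measure. If $F$ is locally Lipschitz, and $F$ and its gradient grow at most polynomially, then
\begin{equation}\label{eq:flow}
\frac{\partial}{\partial a_j}\E_aF=-\E_a\big[\partial F\,A^{-1}\,\bar\partial|f_j|^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=|x|^2+|g|^2$, $\varphi=|f_j|^2$ and $w=A^{-1}\bar\partial\varphi$. Then $A_{pq}=\partial_q\bar\partial_p\psi$. The cofactors of a Jacobian matrix are divergence free, so $\sum_q\partial_q\big(\det A\,(A^{-1})_{qp}\big)=0$. Therefore
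\[
\frac{\partial\det A}{\partial a_j}=\det A\sum_{p,q}(A^{-1})_{qp}\,\partial_q\bar\partial_p\varphi=\sum_q\partial_q(w_q\det A).
\]
Euler's identity gives $h=x^*\bar\partial\psi$. Hence $\partial h=x^*A$, and
\[
\partial h\;w=x^*\bar\partial\varphi=d_j\varphi=\frac{\partial h}{\partial a_j}.
\]
The two displays combine into
\[
\frac{\partial}{\partial a_j}\big(\det A\,e^{-h}\big)=\sum_q\partial_q\big(w_q\det A\,e^{-h}\big).
\]
Since $w\det A$ is a polynomial in $(x,\bar x)$ and $h\ge|x|^2$, we may differentiate under the integral and integrate by parts. This gives \eqref{eq:flow}. The choice $F=1$ shows that the total mass is constant.
\end{proof}

We shall use the function $\Ein(y)=\int_0^y(1-e^{-s})\,ds/s$. It equals $\log y+\gamma+\int_y^\infty e^{-s}ds/s$, where $\gamma$ is Euler's constant, so $\Ein(y)\ge\max(0,\log y)$.

\begin{lemma}\label{lem:energy}
There is a smooth concave function $\En$ on $[0,\infty)^k$ with $\En(0)=0$ and $\partial\En/\partial a_j=\E_a|f_j|^2$. If $a'$ is obtained from $a$ by replacing $a_j$ with $0$, then
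\begin{align}
a_j\,\E_a|f_j|^2&=\frac1{d_j}\,\E_{a'}\big[1-e^{-d_ja_j|f_j|^2}\big]\le\frac1{d_j},\label{eq:one}\\
\En(a)-\En(a')&=\frac1{d_j}\,\E_{a'}\Ein\big(d_ja_j|f_j|^2\big).\label{eq:step}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:flow}, the real matrix with entries $\frac{\partial}{\partial a_i}\E_a|f_j|^2$ is minus a Gram matrix. It is therefore symmetric and negative semidefinite, which gives $\En$ and its concavity.

Put $s=a_j$ and $y=d_j|f_j|^2$. Passing from $a'$ to $a$ changes $A$ by a matrix of rank at most one. Thus $d\mu_a=(1+s\Lambda)e^{-sy}d\mu_{a'}$ for a function $\Lambda$ that does not depend on $s$. The identity $\E_a1=1$ and its derivative in $s$ read
\[
s\,\E_{a'}[\Lambda e^{-sy}]=\E_{a'}[1-e^{-sy}],\qquad \E_{a'}[\Lambda e^{-sy}]=\E_a\,y .
\]
This proves \eqref{eq:one}. Dividing by $a_j$ and integrating gives \eqref{eq:step}.
\end{proof}

We define the \emph{height} of $(f_1,\dots,f_k)$ by
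\begin{equation}\label{eq:height}
\hh=\inf_{a\in(0,\infty)^k}\Big(\En(a)-\sum_j\frac{\log a_j}{d_j}\Big).
\end{equation}
By \eqref{eq:one}, the expression in brackets is nonincreasing in each $a_j$.

\begin{thm}\label{thm:transport}
Suppose that $d_j\E_0|f_j|^2\le1$ for all $j$. Put $W=\sum_j1/d_j$ and $a(t)=(e^t,\dots,e^t)$. For every $1$-Lipschitz function $\delta\ge0$ on $\C^N$ and every $T>0$,
\[
(\E_0\delta^2)^{1/2}\le(\E_{a(T)}\delta^2)^{1/2}+\sqrt W+\tfrac12\sqrt{(2W-\hh)\log(1+T)} .
\]
\end{thm}

\begin{proof}
Put $q(t)=\E_{a(t)}|g|^2=\frac{d}{dt}\En(a(t))$ and $S=DD^*$. We have $\bar\partial|g|^2=D^*g$ and $A^{-1}D^*=D^*(I+S)^{-1}$. Since $|g|^2$ is itself proportional to $e^t$, formula \eqref{eq:flow} gives
\[
q'(t)=\E_{a(t)}\big[|g|^2-g^*DA^{-1}D^*g\big]=\E_{a(t)}\big[g^*(I+S)^{-1}g\big].
\]
Also $|A^{-1}D^*g|^2=g^*S(I+S)^{-2}g\le g^*(I+S)^{-1}g$. We apply \eqref{eq:flow} to $F=\delta^2$, for which $|\partial F|\le\delta$. The Cauchy--Schwarz inequality yields
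\begin{equation}\label{eq:speed}
\Big|\frac{d}{dt}(\E_{a(t)}\delta^2)^{1/2}\Big|\le\tfrac12\sqrt{q'(t)} .
\end{equation}

By \eqref{eq:one}, $q\le W$. By concavity and the normalization of the $f_j$, we have $q(t)\le\En(a(t))\le We^t$. Integration by parts then gives $\int_{-\infty}^0e^{-t/2}q'\,dt\le2W$ and
\[
\int_0^T(1+t)q'\,dt\le W+\int_0^T(W-q)\,dt=W+\En(a(0))+WT-\En(a(T))\le2W-\hh .
\]
By the Cauchy--Schwarz inequality,
\[
\int_{-\infty}^0\sqrt{q'}\,dt\le2\sqrt W,\qquad\int_0^T\sqrt{q'}\,dt\le\sqrt{(2W-\hh)\log(1+T)} .
\]
Integrating \eqref{eq:speed} over $(-\infty,T]$ proves the theorem.
\end{proof}

\section{An identity between Jacobian and Krylov determinants}\label{sec:identity}

In this section and the next, $G$ is complex. For an $n\times n$ matrix $x$, define scalars $e_j(x)$ and matrices $C_j(x)$ by
\[
\det(z-x)=\sum_{j=0}^n(-1)^je_j(x)z^{n-j},\qquad\adj(z-x)=\sum_{j=1}^n(-1)^{j-1}C_j(x)z^{n-j}.
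\]
Then $C_j=\sum_{l<j}(-1)^le_{j-1-l}\,x^l$, and the derivative of $e_j$ in the direction $y$ is $\tr(C_jy)$. For $J\subset\{1,\dots,n\}$, the Gram determinant of the gradients of $(e_j)_{j\in J}$ is thus $\|\bigwedge_{j\in J}C_j\|^2$. Here the exterior algebra carries the inner product induced by the Frobenius inner product.

We recall the Schur form of $G$ \cite{Ginibre,HKPV}. The vector $\lambda$ of its eigenvalues, in uniformly random order, has density
\begin{equation}\label{eq:ginibre}
\frac{|V(\lambda)|^2e^{-|\lambda|^2}}{\pi^n\prod_{j=1}^nj!},\qquad V(\lambda)=\prod_{p<q}(\lambda_p-\lambda_q).
\end{equation}
Given $\lambda$, the matrix $G$ is unitarily similar to $\diag(\lambda)$ plus a strictly upper triangular matrix with independent standard complex Gaussian entries. Consequently, if a polynomial in $(G,\bar G)$ is invariant under unitary similarity, its conditional expectation given $\lambda$ is a polynomial in $(\lambda,\bar\lambda)$. This polynomial is invariant under permutations of the eigenvalues.

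\begin{proposition}\label{prop:identity}
Let $b$ be a standard Gaussian vector in $\C^n$, independent of $G$. For every $J\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:identity}
\E\Big[\,\big\|\textstyle\bigwedge_{j\in J}C_j(G)\big\|^2\,\Big|\,\lambda\Big]=\E\Big[\,\big\|\textstyle\bigwedge_{j\in J}C_j(G)b\big\|^2\,\Big|\,\lambda\Big].
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the algebra of holomorphic polynomials in $x$ with values in $\bigwedge\C^{n\times n}$. Let $\tilde{\mathcal P}$ be the algebra of holomorphic polynomials in $(x,b)$ with values in $\bigwedge\C^n$. Both carry the Gaussian $L^2$ inner product, for which multiplication by a variable is adjoint to differentiation in that variable. Let $\varepsilon_{pq}$ and $\varepsilon_p$ be the standard bases. Let $\kappa:\mathcal P\to\tilde{\mathcal P}$ be the algebra homomorphism that fixes scalar polynomials and sends $\varepsilon_{pq}$ to $b_q\varepsilon_p$. It sends a matrix $y$ to the vector $yb$.

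Let $\mathcal A\subset\mathcal P$ be the subalgebra generated by the scalars $\tr x^j$ and the matrices $x^j$, $j\ge0$. In the first three steps we show that $\kappa$ is an isometry on $\mathcal A$.

\emph{Step 1: operators.} Let $\iota_{pq}$ and $\iota_p$ be the adjoints of $\varepsilon_{pq}\wedge$ and $\varepsilon_p\wedge$, and put $\nabla_{pq}=\partial/\partial x_{qp}$. We regard $x$, $\nabla$ and $\iota$ as $n\times n$ matrices of operators on $\mathcal P$. Products such as $\iota^2$ and $[x,\iota]=x\iota-\iota x$ are matrix products. Summing over $p,q$, define
\begin{align*}
\dd&=\sum\varepsilon_{pq}\wedge\nabla_{pq},&\dd^*&=\sum x_{qp}\,\iota_{pq},\\
\tilde\dd&=\sum b_q\,\varepsilon_p\wedge\nabla_{pq},&\tilde\dd^*&=\sum x_{qp}\,\frac{\partial}{\partial b_q}\,\iota_p .
\end{align*}
The operators on the right are the adjoints of those on the left, and $\kappa\dd=\tilde\dd\kappa$. The relations
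\[
\iota_p\kappa=\sum_sb_s\,\kappa\,\iota_{ps},\qquad\frac{\partial}{\partial b_q}\kappa=\sum_r\varepsilon_r\wedge\kappa\,\iota_{rq}
\]
hold on generators, and hence everywhere by the Leibniz rule. They give
\begin{equation}\label{eq:intertwine}
\tilde\dd^*\kappa=\kappa\,\dd^*+\sum_{r,s}b_s\,\varepsilon_r\wedge\kappa\,(\iota x\iota)_{rs}.
\end{equation}
We have $\dd\tr x^{j+1}=(j+1)x^j$ and $\dd^2=0$. So $\mathcal A$ is the smallest subspace that contains $1$ and is stable under $\dd$ and under multiplication by every $\tr x^j$.

\emph{Step 2: a subspace stable under the adjoints.} Let $\mathcal B\subset\mathcal P$ be the common kernel of all entries of the three matrices $[x,\iota]$, $\iota^2$ and $[\nabla,\iota]$.

We first check that $\mathcal A\subset\mathcal B$. When $[x,\iota]_{pq}$ acts on $y_1\wedge\dots\wedge y_i$, each resulting term has a factor $[x,y_l]_{pq}$. When $(\iota^2)_{pq}$ acts, the terms combine in pairs into terms with a factor $[y_l,y_m]_{pq}$. These factors vanish if the $y_l$ are powers of $x$. Next, the relation $\dd\iota_{pq}+\iota_{pq}\dd=\nabla_{pq}$ gives $[\nabla,\iota]=\dd\,\iota^2-\iota^2\dd$. This also vanishes on $\mathcal A$, since $\mathcal A$ is stable under $\dd$.

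The operator $\dd^*$ anticommutes with the entries of $[x,\iota]$ and commutes with those of $\iota^2$. It also satisfies $\dd^*[\nabla,\iota]+[\nabla,\iota]\dd^*=-2\iota^2$. Hence $\dd^*$ preserves $\mathcal B$.

The adjoint of multiplication by $\tr x^j$ is $\tr\nabla^j$. It commutes with the entries of $\iota^2$ and of $[\nabla,\iota]$. Its entrywise commutator with $[x,\iota]$ is
\[
j[\nabla^{j-1},\iota]=j\sum_{l=0}^{j-2}\nabla^l[\nabla,\iota]\nabla^{j-2-l}.
\]
This vanishes on $\mathcal B$, because the entries of $\nabla$ commute with those of $[\nabla,\iota]$. Hence $\tr\nabla^j$ preserves $\mathcal B$.

\emph{Step 3: the isometry.} The entries of $x$ commute with those of $\iota$, so $\iota x\iota=\iota[x,\iota]+\iota^2x$ vanishes on $\mathcal B$. By \eqref{eq:intertwine}, $\tilde\dd^*\kappa=\kappa\dd^*$ on $\mathcal B$. Consider the subspace of those $F\in\mathcal P$ such that
\[
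\langle\kappa F,\kappa F'\rangle=\langle F,F'\rangle\qquad\text{for all }F'\in\mathcal B .
\]
It contains $1$. If it contains $F$, then it contains $\dd F$, because
\[
\langle\kappa\dd F,\kappa F'\rangle=\langle\kappa F,\tilde\dd^*\kappa F'\rangle=\langle\kappa F,\kappa\dd^*F'\rangle=\langle F,\dd^*F'\rangle=\langle\dd F,F'\rangle .
\]
It contains $(\tr x^j)F$ by the same argument, since $\tr\nabla^j$ commutes with $\kappa$. It therefore contains $\mathcal A$. As $\mathcal A\subset\mathcal B$, the map $\kappa$ is an isometry on $\mathcal A$.

\emph{Step 4: conditioning on the spectrum.} Write the difference of the two sides of \eqref{eq:identity} as $R_0=\sum c_{\alpha\beta}\lambda^\alpha\bar\lambda^\beta$. If $P$ is a symmetric polynomial in the eigenvalues, then $P\bigwedge_{j\in J}C_j$ belongs to $\mathcal A$. Step 3 and \eqref{eq:ginibre} thus show that
\begin{equation}\label{eq:moments}
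\int R_0\,P_1\overline{P_2}\,e^{-|\lambda|^2}d\lambda=0
\end{equation}
whenever $P_1$ and $P_2$ are of the form $PV$, that is, for all antisymmetric polynomials.

Define the differential operator $LP=\sum c_{\alpha\beta}\,\partial^\beta(\lambda^\alpha P)$. For arbitrary holomorphic polynomials, the left side of \eqref{eq:moments} equals $\int(LP_1)\overline{P_2}\,e^{-|\lambda|^2}d\lambda$. Since $L$ commutes with permutations, it preserves antisymmetric polynomials, and by \eqref{eq:moments} it annihilates them. At a point with distinct coordinates, finitely many derivatives of an antisymmetric polynomial can be prescribed freely: interpolate on the orbit of the point and antisymmetrize. Hence $L=0$. Then \eqref{eq:moments} holds for all $P_1,P_2$, and so $R_0=0$.
\end{proof}

\section{Distance to the matrices with $k$ zero eigenvalues}\label{sec:main}

The set $\N_k$ is defined by the equations $e_n=\dots=e_{n-k+1}=0$. We estimate their height by adding them one at a time, starting with the determinant. This requires the law of each coefficient once the previous equations have been imposed.

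\begin{proposition}\label{prop:law}
Let $1\le m\le n$ and $i=n-m$. Let $\nu_a$ be the measure \eqref{eq:mu} on $\C^{n\times n}$ associated with $e_{m+1},\dots,e_n$. For every continuous $\varphi\ge0$, as all the $a_j$ tend to infinity,
\[
\liminf\int\varphi(|e_m|^2)\,d\nu_a\ge\E\,\varphi(\xi_m),\qquad\xi_m=\beta_m\prod_{j=i+2}^{n+1}\Gamma_j .
\]
Here $\beta_m$ has law $\mathrm{Beta}(1,m)$, $\Gamma_j$ has law $\mathrm{Gamma}(j,1)$, and these variables are independent.
\end{proposition}

\begin{proof}
Suppose first that $i\ge1$. Let $R$ be the common value of the two sides of \eqref{eq:identity} for $J=\{m+1,\dots,n\}$. It is a continuous function of $e=(e_1,\dots,e_n)$. The map $\lambda\mapsto e$ has degree $n!$ and real Jacobian $|V|^2$, so $e(G)$ has the continuous density
\[
p_n(e)=\frac{e^{-|\lambda|^2}}{\pi^n\prod_{j<n}j!}.
\]
Since $\det A=\det(I+DD^*)\ge\det DD^*$,
\[
\int\varphi(|e_m|^2)\,d\nu_a\ge\int\varphi(|e_m|^2)\,R(e)\,p_n(e)\prod_{j>m}a_j\exp(-ja_j|e_j|^2)\,de .
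\]
We rescale $e_j$ by $\sqrt{a_j}$ for $j>m$ and apply Fatou's lemma. For $e'\in\C^m$ we have $p_n(e',0)=p_m(e')/(\pi^i\prod_{j=m}^{n-1}j!)$. The lower limit is therefore at least
\[
\frac1{\prod_{j=m+1}^nj!}\int\varphi(|e_m|^2)\,R(e',0)\,p_m(e')\,de' .
\]
We express $R$ by the right side of \eqref{eq:identity}, with the $i$ zero eigenvalues placed first in the Schur form. The last expression becomes
\begin{equation}\label{eq:limit}
\frac{\E\big[\varphi(|\det Q|^2)\,\|\bigwedge_{j>m}C_j(M)b\|^2\big]}{\prod_{j=m+1}^nj!},\qquad M=\begin{pmatrix}U&B\\0&Q\end{pmatrix}.
\end{equation}
Here $U$ is strictly upper triangular of size $i$, $Q$ is a full $m\times m$ matrix, and all free entries are independent standard complex Gaussians.

Write $\adj(z-M)b=\sum_lv_lz^l$. Up to signs, the vectors in \eqref{eq:limit} are $v_0,\dots,v_{i-1}$. The identity $(z-M)\sum v_lz^l=z^i\det(z-Q)\,b$ gives $Mv_0=0$ and $Mv_l=v_{l-1}$ for $0<l<i$. Since $Q$ is almost surely invertible, $v=v_{i-1}$ lies in $\C^i\times\{0\}$, and the vectors are $U^{i-1}v,\dots,Uv,v$. They form a triangular matrix.

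By Cramer's rule, the $i$th coordinate of $v$ is $\pm\det Z$, where
\[
Z=\begin{pmatrix}b_i&B_i\\b'&Q\end{pmatrix},
\]
$B_i$ is the last row of $B$, and $b'=(b_{i+1},\dots,b_n)^T$. The matrix $Z$ is a Ginibre matrix of size $m+1$, independent of $U$. Multiplying the diagonal entries of the triangular matrix, we get
\[
\big\|\textstyle\bigwedge_{j>m}C_j(M)b\big\|=|\det Z|^i\displaystyle\prod_{l=1}^{i-1}|U_{l,l+1}|^l .
\]
Now $\E|U_{l,l+1}|^{2l}=l!$. Also $|\det Z|^2$ has the law of $\Gamma_1\cdots\Gamma_{m+1}$, so
\[
\E|\det Z|^{2i}=\prod_{l=0}^m\frac{(l+i)!}{l!}=\frac{\prod_{j=m+1}^nj!}{\prod_{l<i}l!}.
\]
Hence \eqref{eq:limit} equals
\begin{equation}\label{eq:tilt}
\E\big[\varphi(|\det Q|^2)\,|\det Z|^{2i}\big]\big/\,\E|\det Z|^{2i}.
\end{equation}
If $i=0$, then $\nu_a$ is Gaussian and the integral in the statement equals \eqref{eq:tilt} directly.

Let $Z'$ consist of the last $m$ columns of $Z$, and put $\Delta=\det(Z'^*Z')$. Then $\Delta$ has the law of $\Gamma_2\cdots\Gamma_{m+1}$. It is independent of the range of $Z'$, which is a uniform hyperplane. If $u$ is a unit normal to this hyperplane, then $|\det Q|^2=\Delta|u_1|^2$, and $|u_1|^2$ has law $\mathrm{Beta}(1,m)$. Moreover, $|\det Z|^2$ is $\Delta$ times a variable independent of $Z'$. The weight in \eqref{eq:tilt} thus replaces each $\Gamma_j$ by $\Gamma_{j+i}$ and leaves $|u_1|^2$ unchanged. So \eqref{eq:tilt} equals $\E\varphi(\xi_m)$.
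\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a complex Ginibre matrix, let $1\le k\le n$, and put $W=\sum_{j=n-k+1}^n1/j$. Then
\[
\E\,\dist_F(G,\N_k)^2\le CW\log^2n .
\]
In particular, for every $t\ge0$, with probability at least $1-e^{-t^2}$ there is a nilpotent matrix $M$ with $\|G-M\|_F\le C\log^{3/2}n+t$.
\end{thm}

\begin{proof}
The polynomial $e_j$ is a signed sum of $r_j=n!/(n-j)!$ distinct squarefree monomials, so $\E|e_j(G)|^2=r_j\le n^j$. We apply Theorem~\ref{thm:transport} with $\delta=\dist_F(\cdot,\N_k)$ and
\[
f_j=e_j/\sqrt{jr_j},\qquad d_j=j,\qquad n-k<j\le n .
\]

\emph{The height.} Let $\hh_i$ be the height of $(f_{n-i+1},\dots,f_n)$, with $\hh_0=0$. Put $m=n-i$. Let $a$ be the parameters of these $i$ polynomials, and $s$ the parameter of $f_m$. By \eqref{eq:step},
\[
\En(a,s)-\sum_{j>m}\frac{\log a_j}{j}-\frac{\log s}{m}\ge\hh_i+\frac1m\Big(\E_{(a,0)}\Ein\big(s|e_m|^2/r_m\big)-\log s\Big).
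\]
The left side is nonincreasing in each $a_j$, so we may let all $a_j\to\infty$ on the right. Up to a rescaling of $a$, the measure on the right is $\nu_a$. Proposition~\ref{prop:law} and the bound $\Ein(y)\ge\log y$ give
\[
\hh_{i+1}\ge\hh_i+\frac1m\,\E\log(\xi_m/r_m).
\]
We have $\E\log\beta_m=-H_m$, and $\E\log\Gamma_j\ge-\log\E\Gamma_j^{-1}=\log(j-1)$. Thus $\E\log\xi_m\ge\log(n!/i!)-H_m=\log r_m-H_m$. Summing over $i$,
\begin{equation}\label{eq:heightbound}
\hh_k\ge-\sum_{m=n-k+1}^n\frac{H_m}{m}\ge-H_nW .
\end{equation}

\emph{The final measure.} We claim that for every matrix $x$,
\begin{equation}\label{eq:roots}
\delta(x)^2\le16k\sum_{j>n-k}|e_j(x)|^{2/j}.
\end{equation}
Let $\rho$ be the $k$th smallest modulus of an eigenvalue of $x$. Setting $k$ diagonal entries of a Schur form to zero shows that $\delta(x)^2\le k\rho^2$, so we may assume $\rho>0$. Write $\det(z-x)=P_1(z)P_2(z)$, where $P_1$ is monic and its roots are $k-1$ eigenvalues of smallest modulus. The roots of $P_2$ have modulus at least $\rho$. Hence the coefficient of $z^l$ in $1/P_2$ has modulus at most $\binom{n-k+l}{l}\rho^{-(n-k+1+l)}$. Taking the coefficient of $z^{k-1}$ in $P_1=\det(z-x)/P_2$ gives
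\[
1\le\sum_{j>n-k}|e_j|\,2^{j-1}\rho^{-j}.
\]
For some $j$, the $j$th term is at least $2^{-j}$. Then $\rho\le4|e_j|^{1/j}$, which proves \eqref{eq:roots}.

Take $T=n\log(16n^4)$. By \eqref{eq:one}, $\E_{a(T)}|e_j|^2\le e^{-T}n^j$. By \eqref{eq:roots} and Jensen's inequality,
\[
\E_{a(T)}\delta^2\le16n^3e^{-T/n}=1/n\le W .
\]
Theorem~\ref{thm:transport} and \eqref{eq:heightbound} now give
\[
\big(\E\,\dist_F(G,\N_k)^2\big)^{1/2}\le\sqrt W\Big(2+\tfrac12\sqrt{(2+H_n)\log(1+T)}\Big)\le C\sqrt W\log n .
\]
For $k=n$ we have $W=H_n$, and the last assertion follows from Gaussian concentration for the $1$-Lipschitz function $\delta$.
\end{proof}

\begin{remark}
For $k=1$ the distance is the least singular value of $G$, whose square has mean $1/n=W$ \cite{Edelman88}. The bound is therefore sharp up to logarithms at $k=1$. The next section shows that the same is true at $k=n$.
\end{remark}

\section{A lower bound for real and stable spectra}\label{sec:lower}

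In this section $G$ is real ($\beta=1$) or complex ($\beta=2$). Put $X=G/\sqrt n$ and $K=\lfloor n^{1/20}\rfloor$. For a complex polynomial $p(z)=\sum p_jz^j$, write $|p|^2=\sum|p_j|^2$. The obstruction comes from the traces $\tr X^j$. They have size $\sqrt j$, and removing the $j$th one costs about $1/j$ in squared distance. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:powers}
\emph{(i)} For large $n$, with probability at least $1-e^{-c\sqrt n}$, every polynomial $p$ of degree at most $K$ satisfies
\[
\Big|\frac1n\|p(X)\|_F^2-|p|^2\Big|\le n^{-1/6}|p|^2,\qquad\|p(X)\|\le2n^{1/4}|p| .
\]
\emph{(ii)} If $j\to\infty$ with $j\le K$, then $\re\tr X^j/\sqrt j$ converges in law to a centered Gaussian variable of variance $1/\beta$.
\end{lemma}

\begin{thm}\label{thm:lower}
In both the real and the complex ensemble,
\[
\P\big[\dist_F(G,\mathcal R\cup\mathcal S)\ge c\sqrt{\log n}\,\big]\to1 .
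\]
\end{thm}

\begin{proof}
Let $n$ be large, and let $J$ be the set of integers in $[\log^2n,\,K/\log n]$. Then $\sum_{j\in J}1/j\ge c\log n$. By Lemma~\ref{lem:powers}(ii), each of the events $|\tr X^j|^2\ge j$, $j\in J$, has probability at least some constant $p_0>0$. The average of their indicators, with weights proportional to $1/j$, is at most $1$. It is therefore at least $p_0/2$ with probability at least $p_0/2$. In that case
\begin{equation}\label{eq:traces}
\sum_{j\in J}\frac{|\tr X^j|^2}{j^2}\ge c\log n .
\end{equation}
The variables $\tr X$ and $\tr X^2$ have bounded second moments. So with probability at least $p_0/4$ we have \eqref{eq:traces}, the estimates of Lemma~\ref{lem:powers}(i), and $|\tr X|,|\tr X^2|\le\log n$. We work on this event.

Suppose that $G+E\in\mathcal R\cup\mathcal S$ with $\|E\|_F\le\log n$. Put $Y=X+E/\sqrt n$ and $\theta=2n^{-1/4}\log n$, and expand $Y^j$ for $j\le K$. A term with $l$ factors $E/\sqrt n$ has operator norm at most $2n^{1/4}\theta^l$. If $l\ge2$, its trace has modulus at most $\theta^l$, by cyclicity and by bounding two of the factors $E$ in Frobenius norm. Hence $\|Y^K\|\le n$, and
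\begin{equation}\label{eq:taylor}
\tr Y^j=\tr X^j+\frac{j}{\sqrt n}\tr(X^{j-1}E)+O(K^2\theta^2),\qquad K\theta\to0 .
\end{equation}
In particular $|\tr Y|,|\tr Y^2|\le C\log n$. Also, every eigenvalue $\zeta$ of $Y$ satisfies $|\zeta|^j\le e$ for $0\le j\le K/\log n$.

If the spectrum of $Y$ is real, then $\sum|\zeta|^2=\tr Y^2$. If $Y$ is stable, then
\[
\sum|\zeta|^2=2\sum(\re\zeta)^2-\re\tr Y^2\le2e|\tr Y|+|\tr Y^2| .
\]
In both cases $|\tr Y^j|\le e\sum|\zeta|^2\le C\log n$ for $j\in J$. It follows that $\sum_{j\in J}|\tr Y^j|^2/j^2\le C$.

By duality, the first estimate of Lemma~\ref{lem:powers}(i) gives
\[
\frac1n\sum_{j\in J}|\tr(X^{j-1}E)|^2\le2\|E\|_F^2 .
\]
We divide \eqref{eq:taylor} by $j$ and take norms in $\ell^2(J)$. With \eqref{eq:traces}, this gives $c\sqrt{\log n}\le C+\sqrt2\,\|E\|_F$.

Thus the distance is at least $c\sqrt{\log n}$ with probability at least $p_0/4$. It is a $1$-Lipschitz function of $G$, so Gaussian concentration gives the theorem with a smaller $c$.
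\end{proof}

Since $\N_n\subset\mathcal R\cap\mathcal S$, Theorems~\ref{thm:main} and~\ref{thm:lower} imply the following.

\begin{corollary}
In the complex ensemble, with probability tending to one, the Frobenius distances from $G$ to $\N_n$, to $\mathcal R$ and to $\mathcal S$ all lie between $c(\log n)^{1/2}$ and $C(\log n)^{3/2}$.
\end{corollary}

\section{The real ensemble in trace norm}\label{sec:real}

We now return to the events of \cite{GPTW}. For $0\le k\le n$ with $n-k$ even, let $\mathcal R_k$ be the set of real matrices with exactly $k$ real eigenvalues. The perturbation below is explicit. It uses the flag of subspaces familiar from deadbeat control \cite{VanDooren} and the classical dyadic bound for triangular truncation \cite{KP}.

\begin{thm}\label{thm:real}
Let $G$ be a real Ginibre matrix. There is a real nilpotent matrix $M=M(G)$ such that
\[
\E\|G-M\|_1\le C\sqrt n\log^2n,\qquad\E\|G-M\|_F^2\le Cn\log n .
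\]
The same bounds hold for the distances from $G$ to each $\mathcal R_k$. Conversely, $\E\dist_1(G,\mathcal R_n)\ge c\sqrt n$ for large $n$.
\end{thm}

\begin{proof}
Fix a unit vector $b$. Put $F_0=K_0=\{0\}$, and define
\[
K_j=F_{j-1}+\R b,\qquad F_j=G^{-1}K_j .
\]
Both sequences are increasing. In the polar decomposition $G^{-1}=OP$, the orthogonal factor $O$ is Haar distributed and independent of $P$. Let $w_j$ be a unit vector of $PK_j$ orthogonal to $PK_{j-1}$, chosen as a function of $P,u_1,\dots,u_{j-1}$, and put $u_j=Ow_j$. Then $u_1,\dots,u_j$ is an orthonormal basis of $F_j$. Given $P,u_1,\dots,u_{j-1}$, the vector $u_j$ is uniform on the unit sphere of $F_{j-1}^\perp$. In particular $b\notin F_j$ almost surely for $j<n$, so the construction continues up to $j=n$. It produces a Haar distributed basis, and the coordinates $b_j=\langle b,u_j\rangle$ form a uniform unit vector.

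Since $Gu_j\in K_j$, we have $Gu_j\in c_jb+F_{j-1}$ for some $c_j\in\R$. In the basis $(u_j)$, the entry of $G$ in position $(l,j)$ is therefore $b_lc_j$ whenever $l\ge j$. Let $E$ be this lower triangular part, diagonal included. Then $M=G-E$ is nilpotent.

Put $s_j=(\sum_{l\ge j}b_l^2)^{1/2}$. The submatrix of $G$ with rows $\ge j$ and columns $\le j$ is an outer product, so
\[
s_j\Big(\sum_{l\le j}c_l^2\Big)^{1/2}\le\|G\| .
\]
We group the columns according to the interval $(2^{-r-1},2^{-r}]$ that contains $s_j$. There are at most $L=1+\log_2(1/|b_n|)$ groups. For a group $[j_1,j_2]$, the corresponding columns of $E$ form the lower triangular part of the outer product $(b_lc_j)_{l\ge j_1,\;j_1\le j\le j_2}$. This outer product has norm at most $s_{j_1}\|G\|/s_{j_2}\le2\|G\|$.

The lower triangular part of an outer product $vw^T$ has trace norm at most $(1+\lceil\log_2n\rceil)|v||w|$. To see this, sort the positions $l>j$ by the highest binary digit in which $l-1$ and $j-1$ differ. Each class, and also the diagonal, is a union of rectangles with disjoint rows and disjoint columns. By the Cauchy--Schwarz inequality, it contributes at most $|v||w|$. We conclude that
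\[
\|E\|_1\le CL\|G\|\log n,\qquad\|E\|_F^2\le4L\|G\|^2 .
\]
The upper bounds follow from $\E L^2\le C\log^2n$ and $\E\|G\|^4\le Cn^2$.

The matrix $M$ lies in the closure of every $\mathcal R_k$. Indeed, after a small perturbation its triangular form has a nonzero superdiagonal. In $(n-k)/2$ disjoint diagonal blocks of size two, insert a small subdiagonal entry whose sign is opposite to that of the superdiagonal entry. Each such block has two nonreal eigenvalues.

Finally, $\tr G^2/n$ converges in law to a Gaussian variable with mean $1$ and variance $2$. So with probability bounded below, $\tr G^2\le-n$ and $\|G\|\le3\sqrt n$. If $G+E'\in\mathcal R_n$, then on this event
\[
0\le\tr(G+E')^2\le-n+6\sqrt n\,\|E'\|_1+\|E'\|_1^2 ,
\]
which forces $\|E'\|_1\ge\sqrt n/7$.
\end{proof}

\section{Conclusion}

Our results and their limits are as follows.
\begin{enumerate}
\item The probability of an unusual spectrum says little about its distance from a typical matrix. A complex Ginibre matrix becomes nilpotent after a perturbation of relative Frobenius size $O(\log^{3/2}n/n)$. No perturbation of relative size below $c\sqrt{\log n}/n$ makes it stable or makes its spectrum real.

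\item In the real ensemble, every admissible number of real eigenvalues is reached by a perturbation of relative trace norm $O(\log^2n/n)$. For an entirely real spectrum this is optimal in mean, up to the logarithms.

\item Theorem~\ref{thm:transport} applies to any system of homogeneous equations. When the height can be estimated, it replaces the codimension in Klartag's bound by the sum of the reciprocal degrees, up to logarithmic factors as in \eqref{eq:main}.

\item Two questions remain open. We expect that $\E\dist_F(G,\N_n)^2$ has order $\log n$, whereas we prove only that it lies between $c\log n$ and $C\log^3n$. We also expect a polylogarithmic Frobenius bound for real perturbations of the real ensemble, where our upper bound is $O(\sqrt{n\log n})$.
\end{enumerate}

\appendix
\section{Polynomials of a Ginibre matrix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:powers}]
(i) Split the standard basis into at most $2\sqrt n$ blocks, each of size at most $\sqrt n$. Let $u_1,\dots,u_r$ be one block and $\mathcal V$ its span. Define $u_{l+r}$ recursively by normalizing the component of $Gu_l$ orthogonal to $u_1,\dots,u_{l+r-1}$. Almost surely, $u_1,\dots,u_{rK}$ is an orthonormal basis of
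\[
\mathcal K=\mathcal V+X\mathcal V+\dots+X^{K-1}\mathcal V .
\]
Each $u_l$ is determined by $Gu_1,\dots,Gu_{l-1}$. Hence $Gu_1,\dots,Gu_{rK}$ are independent standard Gaussian vectors.

The singular values of an $m_1\times m_2$ standard Gaussian matrix, $m_1\ge m_2$, lie within $C\sqrt{m_2}+t$ of $\sqrt{m_1}$, except with probability $2e^{-ct^2}$ \cite{DS}. We apply this with $t=n^{1/4}$ to the matrix with columns $Gu_l$ and to its projection on $\mathcal V$. Except with probability $Ce^{-c\sqrt n}$, the map $(v,u)\mapsto v+Xu$ on the external direct sum $\mathcal V\oplus\mathcal K$ then has all its singular values in $[1-\eta,1+\eta]$, where $\eta=C\sqrt K\,n^{-1/4}$. In the real case the same holds for its complexification.

Write $p(z)=p_0+z\tilde p(z)$. For $v\in\mathcal V$ we have $p(X)v=p_0v+X\tilde p(X)v$ with $\tilde p(X)v\in\mathcal K$. Induction on the degree gives
\[
(1-\eta)^K|p|\,|v|\le|p(X)v|\le(1+\eta)^K|p|\,|v| .
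\]
Note that $K\eta=o(n^{-1/6})$, and take a union bound over the blocks. Summing over the basis vectors gives the first estimate. The second follows because $\|p(X)\|^2$ is at most the sum of the squared norms of its restrictions to the blocks.

(ii) Put $\tau=\re\tr X^j/\sqrt j$, viewed as a function of the real coordinates of $G$. It is homogeneous of degree $j$, and $|\operatorname{grad}\tau|^2=j\|X^{j-1}\|_F^2/n$. Its Laplacian vanishes in the complex case. In the real case it equals
\[
\frac{\sqrt j}{n}\sum_{l=0}^{j-2}\tr\big(X^l(X^{j-2-l})^T\big).
\]
On the event of (i), $|\operatorname{grad}\tau|^2=j(1+o(1))$, and by polarization the Laplacian is $O(\sqrt j)$. Both quantities are always at most $K^2(1+\|X\|)^{2K}$, whose $L^2$ norm is at most $C^K$. So the complement of the event contributes $o(1)$ to their expected absolute values. Gaussian integration by parts and Euler's identity now give, for bounded $\psi$ with bounded derivative,
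\begin{align*}
\E[\tau\psi(\tau)]&=\frac1{\beta j}\,\E\big[\psi'(\tau)|\operatorname{grad}\tau|^2+\psi(\tau)\operatorname{div}\operatorname{grad}\tau\big]\\
&=\frac1\beta\,\E\,\psi'(\tau)+o(1)\big(\|\psi\|_\infty+\|\psi'\|_\infty\big).
\end{align*}
Stein's criterion \cite{Stein} gives the convergence in law.
\end{proof}

\end{document}
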